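# Short proofs of Steinberg's theorems on modular representations of finite monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg proved that the algebra of a finite regular monoid has a nonsingular Cartan matrix over every field. He also proved that, for monoids with aperiodic stabilizers, nonsingularity passes from characteristic 0 to characteristic $p$. We deduce the first result from a triangular factorization and the second from a count of fixed points. We also give short proofs of his lifting theorems and of Glover's theorem. The count yields a common generalization of the two nonsingularity results, and a seven-element counterexample to the generalization that Steinberg conjectured.

## 1. Results and previous work

Throughout, $M$ is a finite monoid and modules are finitely generated. The Cartan matrix $C(A)$ of a finite-dimensional algebra has entries $[P_j:S_i]$, where $P_j$ is the projective cover of the simple module $S_j$.

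Let $E$ contain one idempotent from each regular $\mathscr J$-class of $M$. For $e\in E$, write $J_e,L_e,R_e$ for its Green classes and $G_e$ for its maximal subgroup. The *left stabilizer* of $m$ is $\{s\in M:sm=m\}$. A *$p'$-monoid* has no subgroup of order divisible by the prime $p$. An *aperiodic* monoid has only trivial subgroups.

Our main subject is the following theorem.

**Theorem A** (Steinberg [St, 6.2, 6.5, 6.6]). *Let $K$ be any field.*

*(a) Suppose $C(\mathbb CM)$ is nonsingular. If $K$ has characteristic $p>0$ and all left (or all right) stabilizers are $p'$-monoids, then $C(KM)$ is nonsingular. If they are aperiodic, this holds in every characteristic.*

*(b) If $M$ is regular, then*
$$\det C(KM)=\prod_{e\in E}\det C(KG_e).$$
*This number is $1$ if $\operatorname{char}K$ divides no $|G_e|$, and is a nontrivial power of $\operatorname{char}K$ otherwise.*

The other headline results of [St] are the lifting theorems and a proof of Glover's theorem. We state and reprove them in Sections 5 and 6. No result of [St] is used anywhere.

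**What is new in the proofs.** The only earlier proofs of Theorem A and the lifting theorems that I know are Steinberg's.

- His proof of (a) lifts projectives through a $p$-modular system. It uses the cde square and the surjectivity of the decomposition map, which rests on Brauer induction. It also uses a theory of Brauer characters for monoids, relative projectivity, and Brauer's vanishing theorem. We replace this chain by one trace computation and the observation that $smt=m$ and $t^{n+1}=t$ imply $s^nm=m$.
- His proof of (b) is an induction using a quoted determinant formula for projective idempotent ideals [St, 6.1]. We need neither the induction nor the formula. We factor $C(KM)$ directly, which also determines its elementary divisors.
- In the lifting theorems, a rank count replaces the construction of lattices inside coinduced modules. We need neither Tor computations nor the comparison of radical series in the two characteristics.

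**New results.** Eisele [Ei] showed that (a) fails for general monoids and asked for a theorem covering both of Steinberg's classes. In Section 7 we prove that the hypothesis in (a) is needed only for *nonregular* elements, which gives such a theorem. We also disprove [St, Conjectures 6.7 and 6.8].

**Borrowed ideas.** In characteristic 0, the formula in Lemma 2 is Thiéry's [Th]. We use it with Brauer characters. Thiéry and Charles [Ch] also compute it one $\mathscr J$-class at a time. The factorization in Section 4 is a reciprocity law of the kind familiar for highest weight categories, which Putcha [Pu] applied to regular monoids over $\mathbb C$. Section 5 uses Brauer reciprocity and Gabriel's quiver construction. Section 6 uses Jans's argument with infinitely many ideals [Ja].

## 2. Textbook facts

Order $E$ linearly so that $e\in MfM$ implies $e\le f$.

**Green and Rees** ([CP, Chs. 2–3], [Bk, Ch. 1]). We have
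$$Me\cap J_e=L_e,\qquad eM\cap J_e=R_e,\qquad L_e\cap R_e=G_e.$$
The group $G_e$ acts freely on the right of $L_e$ and on the left of $R_e$. Multiplication $L_e\times R_e\to J_e$ is onto, with fibres $\{(lg,g^{-1}r):g\in G_e\}$.

Make $KL_e$, $KR_e$ and $KJ_e$ into left, right and two-sided $KM$-modules by declaring products that leave the class to be zero. Then
$$KJ_e\cong KL_e\otimes_{KG_e}KR_e,\qquad eKL_e=KG_e=KR_ee.\tag{1}$$
Every $f<e$ annihilates $KL_e$ and $KR_e$. The algebra $KM$ has a filtration by ideals with one quotient $KJ$ for each $\mathscr J$-class $J$.

**Clifford, Munn and Ponizovskii** ([Bk, Theorem 5.5]). The simple $KM$-modules $S_i$ correspond bijectively to pairs $(e_i,V_i)$, with $e_i\in E$ and $V_i$ a simple $KG_{e_i}$-module. Explicitly,
$$S_i=\Delta_i/\{x\in\Delta_i:e_iMx=0\},\qquad \Delta_i=KL_{e_i}\otimes_{KG_{e_i}}V_i.\tag{2}$$
Moreover $e_iS_i\cong V_i$, and $mS_i=0$ unless $e_i\in MmM$. We number the pairs so that $e_1\le e_2\le\cdots$.

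**Brauer** ([CR, §§17, 18, 21]). Let $G$ be a finite group.

- Its ordinary and Brauer character tables are square and invertible.
- The determinant of $C(KG)$ is $1$ if $\operatorname{char}K\nmid|G|$, and a nontrivial power of $\operatorname{char}K$ otherwise.
- Its $p$-decomposition matrix has full column rank. It is a permutation matrix if $p\nmid |G|$, and is not square otherwise. (This is used only in Section 5.)

**Lemma 1.** *Let $X$ be a $KM$-module annihilated by all $f<e$ in $E$. Then $[X:S_i]=0$ if $e_i<e$, and $[X:S_i]=[eX:V_i]$ if $e_i=e$.*

*Proof.* Multiplication by an idempotent is exact, $e_iS_i\cong V_i\ne0$, and $eS_i=0$ for $e_i>e$. ∎

Write $e_j$ as a sum of orthogonal primitive idempotents of $KM$, and choose a summand $\eta_j$ with $\eta_jS_j\neq0$. Thus $\eta_j\in e_jKMe_j$ and $P_j\cong KM\eta_j$.

## 3. Proof of Theorem A(a)

Let $T$ contain one element from each conjugacy class of each $G_e$, $e\in E$. Define an integer matrix, independent of any field, by
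$$B(s,t)=\#\{m\in M:smt=m\}\qquad(s,t\in T).$$
Let $T_p\subseteq T$ consist of the elements of order not divisible by $p$, and let $B_p$ be the submatrix on $T_p\times T_p$. In particular $B_0=B$.

**Lemma 2.** *If $K$ is algebraically closed of characteristic $p\ge0$, then $B_p=\Phi^{\mathsf T}C(KM)\Phi$ for an invertible complex matrix $\Phi$.*

*Proof.* Embed the group of roots of unity of $K$ in $\mathbb C^\times$. For an operator whose nonzero eigenvalues are roots of unity, let $\tau$ be the sum of their images, with multiplicity. This Brauer trace is additive on exact sequences and multiplicative on tensor products.

For $s\in T_p$, let $\Phi_{is}$ be the Brauer trace of $s$ on $S_i$. If $s\in G_f$, it is also the Brauer trace on $fS_i$, a module which is $0$ for $f<e_i$ and $V_i$ for $f=e_i$. So $\Phi$ is block triangular, with the (Brauer) character tables of the $G_e$ on its diagonal. Hence $\Phi$ is invertible.

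For $s,t\in T_p$, we compute the Brauer trace of $\theta:m\mapsto smt$ on $KM$ in two ways. First, $\theta^{n+1}=\theta$ for some $n$ not divisible by $p$, so no cycle of $\theta$ on $M$ has length divisible by $p$. The nonzero eigenvalues come from the cycles, and an $\ell$-cycle contributes all $\ell$-th roots of unity. Their images sum to zero unless $\ell=1$. Thus $\tau(\theta)=B(s,t)$.

Second, the simple bimodule $S_i\otimes S_j^*$ occurs in $KM$ with multiplicity $\dim\eta_iKM\eta_j=C(KM)_{ij}$. Thus $\tau(\theta)=\sum_{i,j}\Phi_{is}C(KM)_{ij}\Phi_{jt}$. ∎

*Proof of A(a).* We may take $K$ algebraically closed. Indeed, if $C(KM)$ is singular, there are projectives $P,P'$ with the same composition factors and a module $S$ with $\dim\operatorname{Hom}(P,S)\ne\dim\operatorname{Hom}(P',S)$. Both properties survive extension of scalars.

By Lemma 2, $B$ is nonsingular and we must show that $B_p$ is. This is trivial for $p=0$, so let $p>0$. Passing to $M^{\mathrm{op}}$ transposes $B$, so we need only treat left stabilizers.

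Let $s\in T$, let $t\in T_p$ have order $n$, and suppose $smt=m$. Since $m\in Mt$ and $t^{n+1}=t$, we have $mt^n=m$. Therefore
$$m=s^nmt^n=s^nm.\tag{3}$$
By hypothesis $s^n$ has order prime to $p$. So does $s$, because $p\nmid n$. Hence $B(s,t)=0$ whenever $s\notin T_p$ and $t\in T_p$. Listing $T_p$ first,
$$B=\begin{pmatrix}B_p&*\\0&*\end{pmatrix},$$
and so $B_p$ is nonsingular. ∎

## 4. Proof of Theorem A(b)

Since $M$ is regular, (1) shows that $P_j=KM\eta_j$ has a filtration with quotients $KL_e\otimes_{KG_e}KR_e\eta_j$, $e\in E$. The $KG_e$-module $KR_e\eta_j$ is projective, being a summand of the free module $KR_e$. Let $U_{bj}$ be the multiplicity of the projective cover of $V_b$ in $KR_{e_b}\eta_j$, and put $\Lambda_{ia}=[\Delta_a:S_i]$. The functor $KL_e\otimes_{KG_e}-$ is exact, so counting composition factors gives
$$C(KM)=\Lambda\cdot\Big(\bigoplus_{e\in E}C(KG_e)\Big)\cdot U.\tag{4}$$

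By Lemma 1 applied to $\Delta_a$, the matrix $\Lambda$ is lower unitriangular.

We check that $U$ is upper unitriangular. If $e>e_j$, then $KR_e\eta_j=KR_ee_j\eta_j=0$. If $e=e_j$, then $KR_e\eta_j=KG_e\bar\eta_j$, where the bar denotes the algebra surjection $eKMe\to KG_e$ that kills the nonunits of $eMe$. These nonunits also kill $S_j$, so $\bar\eta_jV_j\neq0$. The idempotent $\bar\eta_j$ is primitive, because its corner is a nonzero quotient of the local ring $\eta_jKM\eta_j$. Thus $KG_e\bar\eta_j$ is the projective cover of $V_j$, as required.

Now take determinants in (4). The last assertion of (b) follows from Brauer's theorem for groups. ∎

## 5. The lifting theorems

Let $\mathcal O$ be a complete discrete valuation ring with fraction field $F$ of characteristic 0 and residue field $k$ of characteristic $p>0$. Assume that $F$ and $k$ are splitting fields for $M$. They then split each $G_e$, since $KG_e$ is a quotient of $eKMe$.

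Write $S_i$ for the simple $FM$-modules and $S'_j$ for the simple $kM$-modules. Choose any full $\mathcal OM$-lattices $X_i\subset S_i$. The decomposition matrix is $D_{ij}=[k\otimes X_i:S'_j]$.

Let $\Sigma_e$ be the $R_e\times L_e$ integer matrix whose $(r,l)$ entry is 1 if $rl=e$ and 0 otherwise. This is Steinberg's sandwich map $\mathbb ZL_e\to\operatorname{Hom}_{\mathbb ZG_e}(\mathbb ZR_e,\mathbb ZG_e)$, once its target is identified with $\mathbb Z^{R_e}$ by taking coefficients of $e$. The prime $p$ is *strongly modular* if, for some $e$, it divides $|G_e|$ or the cokernel of $\Sigma_e$ has $p$-torsion.

Put $\mathfrak r=\mathbb ZM\cap\operatorname{rad}\mathbb QM$. A *basic idempotent* is a sum of orthogonal primitive idempotents, one for each simple module. An ideal $I$ of a path algebra with arrow ideal $\mathfrak a$ is *admissible* if $\mathfrak a^c\subseteq I\subseteq\mathfrak a^2$ for some $c$.

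**Theorem B** (Steinberg [St, 3.6, 4.4, 4.7]).

*(a) We have $C(kM)=D^{\mathsf T}C(FM)D$, and $D$ has full column rank. If $p$ divides no $|G_e|$, then for a suitable numbering $D$ is upper unitriangular and $\dim S'_i\le\dim S_i$.*

*(b) $D$ is a permutation matrix if and only if $p$ is not strongly modular. In that case, with the numbering of (a), $k\otimes X_i\cong S_i'$ and $C(kM)=C(FM)$. Moreover, the projective cover of $S'_i$ over $\mathcal OM$ extends to the projective cover of $S_i$ over $FM$.*

*(c) Suppose $p$ is not strongly modular and $\mathfrak r/\mathfrak r^2$ has no $p$-torsion. (Both hold for Steinberg's nonmodular primes.) Then every basic idempotent $\bar\varepsilon$ of $kM$ lifts to an idempotent $\varepsilon\in\mathcal OM$ that is basic in $FM$. There are a quiver $Q$ and an ideal $I\subseteq\mathcal OQ$ such that $F\otimes I$ and $k\otimes I$ are admissible and*
$$FQ/(F\otimes I)\cong\varepsilon FM\varepsilon,\qquad kQ/(k\otimes I)\cong\bar\varepsilon kM\bar\varepsilon.$$

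*Proof.* (a) Let $\bar\varepsilon=\sum\bar\varepsilon_j$ be a basic idempotent of $kM$. By completeness, its summands lift to orthogonal idempotents $\varepsilon_j\in\mathcal OM$. Then
$$D_{ij}=\operatorname{rank}_{\mathcal O}\varepsilon_jX_i=\dim_F\varepsilon_jS_i,\qquad\text{so}\qquad FM\varepsilon_j\cong\bigoplus_iP_i^{D_{ij}}.\tag{5}$$
Computing the rank of $\varepsilon_j\mathcal OM\varepsilon_l$ over $k$ and over $F$ gives $C(kM)=D^{\mathsf T}C(FM)D$.

By Lemma 1 applied to $k\otimes X_i$, the matrix $D$ is block upper triangular, and its diagonal blocks are the decomposition matrices of the $G_e$. The rest of (a) follows from the group case.

(b) If $p$ divides some $|G_e|$, then $D$ is not square. Otherwise $D$ is unitriangular, so it is a permutation matrix exactly when it is the identity. This happens exactly when all the inequalities $\dim S'_i\le\dim S_i$ are equalities.

Over any field $K$, the kernel of $\Sigma_e$ is $\{x\in KL_e:eMx=0\}$. Indeed, for $m\in eM$ we have $mx\in KG_e$, and the coefficient of $g$ in $mx$ is the coefficient of $e$ in $g^{-1}mx$. Also, $ml=e$ forces $m\in R_e$.

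Since $FG_e$ is split semisimple, $FL_e\cong\bigoplus_{e_i=e}\Delta_i^{\dim V_i}$. The same holds over $k$, with the same numbers $\dim V_i$. So (2) gives
$$\operatorname{rank}_F\Sigma_e-\operatorname{rank}_k\Sigma_e=\sum_{e_i=e}\dim V_i\,(\dim S_i-\dim S'_i).$$
By the Smith normal form, the left side vanishes exactly when $\operatorname{coker}\Sigma_e$ has no $p$-torsion. This proves the criterion. The other assertions follow from (a) and (5) when $D$ is the identity.

(c) By (5), $\varepsilon=\sum_{j=1}^n\varepsilon_j$ is basic in $FM$. Put $A=\varepsilon\mathcal OM\varepsilon$. Each $\varepsilon X_i$ has rank one. The action on these lattices gives a homomorphism $A\to\mathcal O^n$ taking the $\varepsilon_j$ to the standard basis. Hence
$$A=\bigoplus_j\mathcal O\varepsilon_j\oplus N,\qquad N=A\cap\operatorname{rad}FM.$$

We claim that $N/N^2$ is $\mathcal O$-free. In characteristic 0 the radical commutes with field extension, and $\mathbb ZM/\mathfrak r$ is free abelian. So $\mathcal OM\cap\operatorname{rad}FM=\mathcal O\mathfrak r$ and $N=\varepsilon\mathcal O\mathfrak r\varepsilon$. Nakayama's lemma gives $\mathcal OM\varepsilon\mathcal OM=\mathcal OM$, so $N^2=\varepsilon\mathcal O\mathfrak r^2\varepsilon$. As $\mathcal O$ is flat over $\mathbb Z$, the module $N/N^2$ is a summand of $\mathcal O\otimes_{\mathbb Z}(\mathfrak r/\mathfrak r^2)$, which is free by hypothesis.

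Choose elements of the modules $\varepsilon_iN\varepsilon_j$ whose images form a basis of $N/N^2$, and take them as the arrows $j\to i$ of $Q$. The resulting map $\mathcal OQ\to A$ induces an isomorphism $\mathcal OQ/\mathfrak a^2\cong A/N^2$. Since $N$ is nilpotent, the map is onto and its kernel $I$ is admissible. The sequence $0\to I\to\mathcal OQ\to A\to0$ splits over $\mathcal O$. Tensor it with $F$ and with $k$. ∎

## 6. Glover's theorem

**Theorem C** ([Gl], in the generality of [St, 3.14]). *Let $M$ be the multiplicative monoid of $n\times n$ matrices over $\mathbb F_q$, with $n\ge2$, and let $K$ be a field of characteristic $p\mid q$. Then $KM$ has infinite representation type.*

*Proof.* In $KM$, let $a$ be the formal sum of all invertible matrices and $b$ the formal sum of all matrices. Units of $M$ fix $a$ and $b$ on both sides.

Let $x$ be singular. The nonempty fibres of $m\mapsto xm$ on $M$ are cosets of a nonzero additive $p$-group. On $\mathrm{GL}_n(\mathbb F_q)$ they are cosets of $\{g:xg=x\}$, which contains a transvection, of order $p$. So $xa=xb=0$, and by transposition $ax=bx=0$.

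Thus every line $K(a+\lambda b)$ is a two-sided ideal. The modules $KM/K(a+\lambda b)$ have equal dimensions and distinct annihilators. For infinite $K$ this rules out finite type.

If $K$ is finite, every $\bar KM$-module has the form $\bar K\otimes_{K'}V$ with $K'/K$ finite and separable, so it is a summand of $\bar K\otimes_KV$. By Krull–Schmidt, finite type for $KM$ would imply finite type for $\bar KM$. ∎

## 7. Two further consequences of the count

**Theorem D.** *Suppose that the left stabilizer of every nonregular element of $M$ is a $p'$-monoid. If $C(\mathbb CM)$ is nonsingular, then so is $C(KM)$ for every field $K$ of characteristic $p$.*

*Proof.* As in Section 3, $B$ is nonsingular and we must show that $B_p$ is. For $e\in E$ and $g\in G_e$, define $u_g\in\mathbb Q^T$ by
$$u_g(s)=\#\{l\in L_e:sl=lg\}.$$
This depends only on the conjugacy class of $g$.

Suppose $s\in G_f$ and $sl=lg$. Then $f\ge e$. If $f=e$, then $l\in eM\cap L_e=G_e$, so $s$ is conjugate to $g$. Hence $(u_g(s))_{s,g\in T}$ is triangular with nonzero diagonal. In particular, restriction to $T_p$ is injective on
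$$W=\operatorname{span}\{u_g:g\in T_p\}.$$
It therefore suffices to show that $B(\cdot,t)\in W$ for each $t\in T_p$. Let $n$ be the order of $t$.

*Regular fixed points.* For $l\in L_e$ and $r\in R_e$, we have $slrt=lr$ exactly when $sl=lg$ and $rt=g^{-1}r$ for some $g\in G_e$, necessarily unique. So $J_e$ contributes
$$\frac1{|G_e|}\sum_{g\in G_e}\#\{r\in R_e:rt=g^{-1}r\}\;u_g$$
to $B(\cdot,t)$. If $rt=g^{-1}r$, then $t^{n+1}=t$ and freeness give $g^n=e$. So this contribution lies in $W$.

*Nonregular fixed points.* Let $Z$ be the set of $s\in T$ such that $s^dm=m$ for some nonregular $m$ and some $d\ge1$ prime to $p$. By hypothesis $Z\subseteq T_p$. By (3), the contribution of the nonregular elements is supported on $Z$.

Let $g\in Z\cap G_e$, with $g^dm=m$ as above, and suppose $sl=lg$ with $s\in T$ and $l\in L_e$. Then $s^dlm=lm$. The element $lm$ is nonregular, because $Mlm=Mem=Mm$. So $s\in Z$. The independent vectors $u_g$, $g\in Z$, are thus supported on $Z$, and so they span all vectors supported on $Z$. Hence this contribution also lies in $W$. ∎

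Steinberg conjectured that A(a) holds when the hypothesis on subgroups is imposed only on the *minimal ideal* of each left stabilizer [St, 6.7, 6.8]. This is false.

**Example.** Let $H=\{1,\sigma,c_1,c_2\}$ be the monoid of all self-maps of $\{1,2\}$, composed from right to left. Here $\sigma$ is the transposition and the $c_i$ are constant. Let $M=H\cup\{x,y,0\}$, where $0$ is a zero. For $w\in\{x,y\}$ put
$$hw=w\quad(h\in H),\qquad w1=w\sigma=w,\qquad wm=0\quad(m\ne1,\sigma).$$
This is associative: $H$ has commuting left and right actions on $\{x,y,0\}$ that fix $0$, and any product with two factors from that set is $0$.

The left stabilizers are $\{1\}$, $\{1,c_i\}$, $H$ and $M$. Their minimal ideals are $\{1\}$, $\{c_i\}$, $\{c_1,c_2\}$ and $\{0\}$, all of which consist of idempotents. With $T=(0,c_1,1,\sigma)$, direct counting gives
$$B=\begin{pmatrix}1&1&1&1\\1&2&4&4\\1&3&7&5\\1&1&3&5\end{pmatrix}.$$
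Here $\det B=4$, while the upper left $3\times3$ block $B_2$ has determinant $0$. By Lemma 2, $C(\mathbb CM)$ is nonsingular and $C(\bar{\mathbb F}_2M)$ is singular.
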